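\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Exact Wasserstein asymptotics of Wishart matrices]{Exact Wasserstein asymptotics of large Wishart matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be the renormalized Wishart matrix of an $n\times d$ matrix with independent entries. For entries in Wiener chaoses, Bourguin, Diez and Tudor bounded the Wasserstein distance from $\W$ to its Gaussian limit $\Z$ by $C\sqrt{n^3/d}$. We prove that this distance equals $(\frac13+o(1))\sqrt{n^3/d}$ in the whole range $1\ll n\ll d$ as soon as the entries have bounded sixth moments. They need not be chaotic, continuous or identically distributed. The moment exponent six cannot be lowered, and universality fails when $n$ and $d$ are proportional. The result follows from a second-order approximation: $\W$ is within $C(n/\sqrt d+n^2/d)$ of $\Z+(\Z^2-nI)/(3\sqrt d)$. Both terms of this bound are sharp.
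\end{abstract}

\subjclass[2020]{60B20, 60F05, 60H07}
\keywords{Wishart matrix; Wasserstein distance; universality; F\"ollmer process; Fisher information; high-dimensional regime}

\maketitle

\section{Introduction}

Sample covariance matrices are basic objects of multivariate statistics and random matrix theory, and it is natural to ask how accurate their Gaussian approximation remains in high dimension. Let $\X=(X_{ik})$ be an $n\times d$ matrix with independent centered entries of variance one. Its renormalized Wishart matrix is
\[
\W=(W_{ij})_{1\le i,j\le n}=\frac1{\sqrt d}\,(\X\X^T-dI).
\]
Suppose that the entries have a common fourth moment $m_4$. The Gaussian counterpart of $\W$ is then the symmetric matrix $\Z=(Z_{ij})$ whose entries $Z_{ij}\sim N(0,1)$, $i<j$, and $Z_{ii}\sim N(0,m_4-1)$ are independent.

For Gaussian entries, $\W$ and $\Z$ are close in total variation exactly when $d\gg n^3$ \cite{BDER,JL}. The critical window is described in \cite{RR}, and corrections valid for smaller $d$ are given in \cite{CW}. Bubeck and Ganguly \cite{BG} extended the threshold, up to logarithms, to log-concave entries. In the Wasserstein distance $d_W$, correlated Gaussian entries were studied in \cite{NZ}. Bourguin, Diez and Tudor \cite[Theorem 1]{BDT} proved that
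\begin{equation}\label{bdt}
d_W(\W,\Z)\le C\sqrt{n^3/d}
\end{equation}
for independent entries in Wiener chaoses of bounded order. Fang and Koike \cite{FK} obtained the same rate for the off-diagonal part of $\W$ when $n^3\le d$ and the entries are i.i.d.\ with six moments. They also showed that the rate is optimal for a class of smooth test functions. Mikulincer \cite{Mik} proved similar bounds in the quadratic Wasserstein distance $d_2$ for several classes of regular laws, with logarithmic losses for product measures.

Our aim is to determine the distance itself. For $q\in\{4,6,8\}$ we say that $(H_q)$ holds if
\[
\max_{i,k}\E|X_{ik}|^q\le M
\]
and if, when $q\ge6$, all entries have fourth moment $m_4$. By hypercontractivity, the matrices of \cite[Theorem 1]{BDT} satisfy $(H_8)$. Throughout, $c$ and $C$ are positive constants depending only on $M$ and $m_4$. We write $\B^\circ$ for a matrix $\B$ with its diagonal replaced by zero, and we set
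\[
\omega=\max_{i,k}\E\Big[X_{ik}^4\min\Big(1,\frac nd X_{ik}^2\Big)\Big].
\]
For i.i.d.\ entries with a fixed law having four moments, $\omega\to0$ as $n/d\to0$.

\begin{theorem}\label{thm1}
Under $(H_6)$, for all $n,d\ge1$,
\[
\Big|\,d_W(\W,\Z)-\frac13\sqrt{\frac{n^3}d}\,\Big|\le C\sqrt{\frac{n^3}d}\,\Big(\frac1{\sqrt n}+\sqrt{\frac nd}\Big).
\]
Under $(H_8)$ the same holds for $d_2$. Under $(H_4)$ alone, both $d_W(\W^\circ,\Z^\circ)$ and $d_2(\W^\circ,\Z^\circ)$ differ from $\frac13\sqrt{n^3/d}$ by at most $C\sqrt{n^3/d}\,(n^{-1/2}+\omega^{1/2})$.
\end{theorem}

Thus \eqref{bdt} becomes an asymptotic equality, with the universal constant $1/3$, whenever $n\to\infty$ and $d/n\to\infty$. This includes the regime $n\ll d\ll n^3$, in which the distance diverges. The constant comes from a correction of Cornish--Fisher type. Define
\[
T(\B)=\B+\frac{\B^2-nI}{3\sqrt d}.
\]

\begin{theorem}\label{thm2}
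Under $(H_6)$, for all $n,d\ge1$,
\begin{equation}\label{second}
d_W(\W,T(\Z))\le C\Big(\frac n{\sqrt d}+\frac{n^2}d\Big).
\end{equation}
Under $(H_8)$ the same holds for $d_2$. Under $(H_4)$ alone,
\[
d_2(\W^\circ,T(\Z^\circ))\le C\big(n/\sqrt d+\sqrt{\omega n^3/d}\,\big).
\]
\end{theorem}

So $\W$ is close to an explicit function of $\Z$ as soon as $d\gg n^2$. The last theorem treats the other regimes and shows in what sense these results are optimal.

\begin{theorem}\label{thm3}
\leavevmode
\begin{enumerate}[(i)]
\item Under $(H_6)$, $d_W(\W,\Z)\sim\sqrt2\,n$ when $n/d\to\infty$. For all $n\ge3$ and $d\ge1$,
\[
c\,n\min(1,\sqrt{n/d})\le d_W(\W,\Z)\le C\,n\min(1,\sqrt{n/d}).
\]
\item Let $n,d\to\infty$ with $n/d\to y\in(0,\infty)$. Gaussian entries give $\limsup d_W(\W,\Z)/n<\sqrt2$. For each $\epsilon>0$, some bounded i.i.d.\ entries give $\liminf d_W(\W,\Z)/n\ge\sqrt2-\epsilon$.
\item Under $(H_6)$, $d_W(\W,T(\Z))\ge cn^2/d$ whenever $Cd^{1/3}\le n\le d$. For Rademacher entries, \eqref{second} can be reversed, up to a constant, for all $2\le n\le d$.
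\item For every $q\in[4,6)$ there are $\epsilon>0$ and i.i.d.\ entries with a finite $q$-th moment for which $d_W(\W,\Z)/\sqrt{n^3/d}\to\infty$ as $d\to\infty$ with $n\le d^\epsilon$.
\end{enumerate}
\end{theorem}

We do not identify the limit in (ii) for a general law, and we do not consider the correlated Rosenblatt model of \cite[Theorem 2]{BDT}.

As in \cite{BG}, we reveal $\X$ one row at a time. Each row is coupled with a Gaussian vector through the F\"ollmer process \cite{Leh,EMZ}. We use the martingale property of its drift to avoid logarithmic losses, as do Fang, Su, Wang and Wang \cite{FSWW}, and we expand the drift in Hermite tensors after truncation, following Bonis \cite{Bon}. A general fourth-moment bound such as that of \cite{FSWW} gives a squared error of order $n^2/d$ per row, which is as large as the main term. To do better we expand further, and we show that a very small noise gives each off-diagonal coordinate bounded Fisher information, conditionally on the previous rows. This step uses two independent replicas, a standard device for random projections (see \cite{Ree} and the references there). The coupling obtained in this way is triangular and is not optimal. A flow preserving the Gaussian measure turns it into the map $T$.

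Section 2 collects the tools. Section 3 proves Theorem \ref{thm2} and then Theorem \ref{thm1}. Section 4 proves Theorem \ref{thm3}.

\section{Preliminaries}

\subsection{Distances and norms of random matrices}

We write $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of vectors, matrices and tensors, and $\|V\|_p=(\E|V|^p)^{1/p}$. For $p\in\{1,2\}$, $d_p(\B,\B')$ is the infimum of $\|\B-\B'\|_p$ over all couplings. We have $d_W=d_1\le d_2$, and $d_W(\B,\B')$ is the supremum of $\E g(\B)-\E g(\B')$ over $1$-Lipschitz functions $g$.

By the Hoffman--Wielandt inequality, the vector $\lambda(\B)$ of ordered eigenvalues is a $1$-Lipschitz function of the symmetric matrix $\B$. The operator norms of $\Z$ and of its strictly lower triangular part are $O(\sqrt n)$ in every fixed $L^q$. We also use two published inequalities.
\begin{itemize}
\item An $m\times d$ matrix $A$, $m\le d$, with independent centered entries of bounded fourth moments satisfies $\E\|A\|_\op\le C\sqrt d$ \cite{Lat}.
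\item Let $F$ be a function of independent variables, and let $F^{(i)}$ be obtained by resampling the $i$-th one. Put $V^+=\sum_i\E'(F-F^{(i)})_+^2$, where $\E'$ integrates the new variables. Then $\E(F-\E F)_+^6\le C\,\E(V^+)^3$ \cite[Theorem 2]{BBLM}.
\end{itemize}

\subsection{Elements of Gaussian analysis}

Let $U$ be a square integrable vector in $\R^\ell$ with a smooth density $f_U$. Its score is $\rho_0=-\nabla\log f_U(U)$, and we assume that its Fisher information $\E|\rho_0|^2$ is finite. Let $B$ be an independent Brownian motion and $Y_t=U+B_t$.

For tensors $H$ and $K$ of orders $r+1$ and $r$, the vector $H\cdot K$ is obtained by contracting the last $r$ indices. Let $\He_r$ be the $r$-th Hermite tensor. If $g$ is bounded, $f(u)=\E g(u+B_t)$, and $(U,(H_r)_r)$ is independent of $B$, then
\begin{equation}\label{hermite}
\begin{gathered}
\E[H_r\cdot\nabla^rf(U)]=t^{-r/2}\,\E\big[H_r\cdot\He_r(B_t/\sqrt t)\,g(Y_t)\big],\\
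\E\Big|\sum_rH_r\cdot\He_r(B_t/\sqrt t)\Big|^2\le\sum_r r!\,\E|H_r|^2 .
\end{gathered}
\end{equation}
Moreover $|\nabla^rf|\le\|g\|_\infty\sqrt{r!}\,t^{-r/2}$, so the Taylor series of $f$ used below converge absolutely.

Fix a symmetric matrix $\Gamma$ with $\frac14I\preceq\Gamma\preceq\Lambda I$. For $t\ge0$ put $\rho_t=\E[\rho_0|Y_t]$ and $v_t=\E[U-\Gamma\rho_0|Y_t]$. For $t>0$, $\rho_t$ is the score of $Y_t$, so that
\begin{equation}\label{score}
\rho_t=\E[B_t/t\,|\,Y_t],\qquad v_t=Y_t-(tI+\Gamma)\rho_t .
\end{equation}
The next lemma is a dyadic form of the martingale argument in \cite{FSWW}, arranged so that $L^1$ and $L^2$ errors can be mixed.

\begin{lemma}\label{follmer}
There is a function $G\sim N(0,\Gamma)$ of the process $Y$ such that, for every dyadic set $\TT=\{1,\frac12,\dots,t_*\}$,
\[
U-G=\sum_{t\in\TT}L_tv_t+V_*,\qquad \|V_*\|_2\le C_\Lambda t_*\|v_0\|_2 .
\]
The $L_t$ are linear operators with mutually orthogonal ranges in $L^2$, and $\|L_tF\|_p\le C_\Lambda t\|F\|_p$ for $p=1,2$.
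\end{lemma}

\begin{proof}
Let $\E_t$ be the conditional expectation given $(Y_u)_{u\ge t}$. Then $v_t=\E_tv_0$. By time inversion, $\vartheta_r=rY_{1/r}$ is $rU$ plus an independent Brownian motion. By the innovation theorem, $\widetilde B_r=\vartheta_r-\int_0^r\E_{1/u}U\,du$ is a Brownian motion. Put $\Sigma_r=\Gamma(I+r\Gamma)^{-1}$, so that $\Sigma_r'=-\Sigma_r^2$. By \eqref{score},
\[
d(\Sigma_r\vartheta_r)=\Sigma_r\,d\widetilde B_r+\Gamma(I+r\Gamma)^{-2}v_{1/r}\,dr .
\]
The vector $G=\int_0^\infty\Sigma_r\,d\widetilde B_r$ has law $N(0,\Gamma)$, and $\Sigma_r\vartheta_r\to U$ as $r\to\infty$. Hence
\[
U-G=\int_0^\infty k(u)v_u\,du,\qquad k(u)=\Gamma(uI+\Gamma)^{-2},\qquad\|k(u)\|_\op\le C_\Lambda(1+u)^{-2}.
\]
Decompose the identity into the orthogonal projections $\E_1$, $\E_t-\E_{2t}$ for $t\in\TT\setminus\{1\}$, and $\mathrm{Id}-\E_{t_*}$. We have $\E_tv_u=\E_t\E_uv_t$. Also, $\E_t-\E_{2t}$ annihilates $v_u$ for $u\ge2t$, and $\mathrm{Id}-\E_{t_*}$ annihilates it for $u\ge t_*$. The lemma follows with
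\[
L_1F=\E_1\int_0^\infty k(u)\E_uF\,du,\qquad L_tF=(\E_t-\E_{2t})\int_0^{2t}k(u)\E_uF\,du\quad(t<1),
\]
and $V_*=(\mathrm{Id}-\E_{t_*})\int_0^{t_*}k(u)v_u\,du$.
\end{proof}

\begin{lemma}\label{oned}
Every $C^4$ probability density $f$ on $\R$ satisfies
\[
\int\frac{f'^2}f\le C\Big(\int(1+u^2)f(u)\,du+\|f^{(4)}\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ on $[-1,1]$ and $K=\sup(|\phi'|+|\phi''|)$. Taylor's formula at $0$, evaluated at $-\phi'(0)/K$, gives $\phi'(0)^2\le2K\phi(0)$. Comparing $\phi$ with its cubic Taylor polynomial, and using the equivalence of norms on cubics, gives $K\le C(\int_{-1}^1\phi+\|\phi^{(4)}\|_\infty)$. Apply this to $\phi(s)=f(y+hs)$ with $h=1/(1+|y|)$:
\[
\frac{f'(y)^2}{f(y)}\le Ch^{-3}\int_{y-h}^{y+h}f+Ch^2\|f^{(4)}\|_\infty .
\]
Now integrate in $y$, using $\int h^{-3}\one_{\{|y-u|\le h\}}\,dy\le C(1+u^2)$.
\end{proof}

\section{Wishart matrices with independent entries}

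We prove all parts of Theorems \ref{thm1} and \ref{thm2} together. In the \emph{full case} we assume either $(H_6)$ and set $p=1$, or $(H_8)$ and set $p=2$. In the \emph{hollow case} we assume $(H_4)$, set $p=2$, and write $\W,\Z$ for $\W^\circ,\Z^\circ$. If $m_4=1$ both diagonals vanish, so we may assume $m_4>1$ in the full case. Put
\[
\tau=n/d,\qquad\delta^2=\tau+n\tau\omega .
\]
Since $\omega\le C\tau$ under $(H_6)$, it suffices to prove both theorems for $d_p$ with the error $C\sqrt n\,\delta$.

From $\E[X_{ik}^2\one_{\{X_{ik}^2\ge1/2\}}]\ge1/2$ we get $\omega\ge\min(1,\tau)/8$. If $\tau$ exceeds a fixed constant, then $\|\W\|_2$, $\|\Z\|_2$ and $\|T(\Z)\|_2$ are at most $Cn\sqrt\tau\le C\sqrt n\,\delta$, and both theorems are trivial. We therefore assume that $\tau$ is as small as needed in terms of $M$ and $m_4$. In particular $n\tau^2\le8\delta^2$.

\subsection{One row given the previous rows}

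Fix $0\le m<n$. Let $A$ consist of the first $m$ rows of $\X$, let $x=(x_k)$ be row $m+1$, and write $\E_A$ for expectation given $A$. Put $\ell=m+1$ in the full case and $\ell=m$ in the hollow case. Let $a_k\in\R^m\subset\R^\ell$ be the $k$-th column of $A/\sqrt d$. In the full case let $e$ be $d^{-1/2}$ times the last basis vector, and let $y_k=(x_k^2-1)/\sqrt{m_4-1}$. In the hollow case let $e=0$ and $y_k=0$. Set
\[
\xi_k=x_ka_k+y_ke,\qquad S=\sum_k\xi_k,\qquad\Gamma_k=\E_A[\xi_k\xi_k^T],\qquad\Gamma=\sum_k\Gamma_k=I+O+\Delta,
\]
where $O$ is $(AA^T/d)^\circ$, padded with zeros. The first $m$ coordinates of $S$ are the entries $W_{m+1,j}$. In the full case the last one is $W_{m+1,m+1}/\sqrt{m_4-1}$.

\begin{prop}\label{row}
There is a standard Gaussian vector $N$ in $\R^\ell$, independent of $A$, such that
\[
S=N+\tfrac12ON+V'+V'',\qquad\|V'\|_2\le C\delta,\quad\|V''\|_2\le C,\quad\|V''\|_p\le Cd^{-1/2}.
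\]
It is a function of $A$, $x$ and auxiliary variables independent of $\X$.
\end{prop}

We prepare the proof with two lemmas.

\begin{lemma}\label{cov}
We have $\E|O|^2\le n\tau$ and $\E|O^2|^2+\E|\Delta|^2\le C\delta^2$. For a suitable $\Lambda\le C$, the event $\A=\{\frac14I\preceq\Gamma\preceq\Lambda I\}$ satisfies $n\PP(\A^c)\le C\delta^2$.
\end{lemma}

\begin{proof}
We have $\E O_{ij}^2\le1/d$ and $\E O_{ij}^4\le C/d^2$. In $\E\tr O^4$, a term with four distinct indices equals $d^{-3}$, and each of the $O(n^3)$ other terms is $O(d^{-2})$. Thus $\E|O^2|^2\le Cn\tau^2$. The matrix $\Delta$ consists of the diagonal of $AA^T/d-I$ and, in the full case, the border $b=d^{-1/2}\sum_k\E[x_ky_k]a_k$. Hence $\E|\Delta|^2\le C\tau$ and $\E|b|^4\le C\tau^2$.

Let $A'$ have entries $A_{jk}\one_{\{|A_{jk}|\le\sqrt d\}}$, and let $F=\|A'\|_\op$. Then $\PP(A\ne A')\le\tau\omega$ and $\E F\le\E\|A\|_\op+\|A-A'\|_2\le C\sqrt d$. Testing against top singular vectors of $A'$ gives $V^+\le2+2\max(A'_{jk})^2$. Since $\E(A'_{jk})^6\le d\omega$,
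\[
\PP(F>\E F+\sqrt d)\le Cd^{-3}(1+nd^2\omega).
\]
For a fixed unit vector $u$, $|A^Tu|^2$ is a sum of $d$ independent nonnegative variables with mean one and bounded second moments. So $\PP(|A^Tu|^2\le3d/4)\le e^{-cd}$. Using a net of cardinality $C^n$, we see that $\|A\|_\op\le C\sqrt d$ implies $AA^T/d\succeq\frac12I$ outside an event of probability $C^ne^{-cd}\le e^{-cd/2}$. Finally $\PP(|b|>1/4)\le C\tau^2$. Altogether $\PP(\A^c)\le C(1/d+\tau\omega)$.
\end{proof}

Let $\zeta_1,\dots,\zeta_\ell$ be independent of each other and of $\X$, with density proportional to $(\sin(u/4)/u)^4$. This density is bounded, has finite variance, and has Fourier transform supported in $[-1,1]$. By Lemma \ref{oned} its Fisher information is finite. For a large constant $C_1$ put $\alpha=C_1d^{-1/2}+\tau$ and
\[
U=S+\eta,\qquad\eta_j=\alpha\zeta_j\ \ (j\le m),\qquad\eta_{m+1}=\sqrt\tau\,\zeta_{m+1}\ \ \text{(full case)}.
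\]
Then $\|\eta\|_2\le C\delta$. Let $\rho_0$ be the score of $U$ given $A$.

\begin{lemma}\label{fisher}
We have $\E\rho_{0,j}^2\le C$ for $j\le m$. In the full case, $\E\rho_{0,m+1}^2\le C/\tau$.
\end{lemma}

\begin{proof}
The second bound holds because convolution decreases Fisher information. Fix $j\le m$, and let $A_{-j}$ and $U_{-j}$ be obtained by deleting row $j$ and coordinate $j$. Then $\E\rho_{0,j}^2$ is the mean Fisher information of the conditional density of $U_j$ given $(A,U_{-j})$. Put $\phi(u)=\E[e^{iuS_j}|A,U_{-j}]$. Lemma \ref{oned} and Fourier inversion give
\begin{equation}\label{fourier}
\E\rho_{0,j}^2\le C+C\int_{|u|\le1/\alpha}u^4\,\E|\phi(u)|\,du .
\end{equation}
Row $j$ of $A$ is independent of $(x,A_{-j},U_{-j})$. Let $x'$ be a conditionally independent copy of $x$ given $(A_{-j},U_{-j})$, and let $\phi_{jk}$ be the characteristic function of $A_{jk}$. Then
\[
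\E|\phi(u)|^2=\E\prod_k\phi_{jk}\big(u(x_k-x_k')/\sqrt d\big).
\]
For a constant $L$ chosen below, let $\sep(x,x')$ be the number of $k$ with $\frac12\le|x_k-x'_k|\le L$. We have $|\phi_{jk}(s)|\le e^{-s^2/4}$ for $|s|\le c$. Taking $C_1=L/c$, we obtain, for $|u|\le1/\alpha$ and any $c_1>0$,
\[
\E|\phi(u)|^2\le e^{-c_1u^2/16}+\PP(\sep(x,x')<c_1d).
\]
Since $\alpha\ge\tau$, by \eqref{fourier} it remains to bound the last probability by $C\tau^{10}$.

By the Paley--Zygmund inequality, $\PP(|x_k-s|\ge1/2)\ge c$ for every real $s$. For $L$ large it follows that $\PP(\frac12\le|x_k-s|\le L)\ge c/2$ when $|s|\le2$. Call a vector \emph{good} if at least half of its coordinates lie in $[-2,2]$, and let $\mu$ be the law of $x$. By Hoeffding's inequality there are $c_1,c_2>0$ such that $\mu(\text{not good})\le e^{-c_2d}$ and, for every good $x$,
\[
\mu\{x':\sep(x,x')<c_1d\}\le e^{-c_2d}.
\]
Given $A_{-j}$, let $f(u|x)\le(C/\tau)^n$ be the density of $U_{-j}$ given $x$, and let $f(u)$ be its $\mu$-average. The triple $(x,x',U_{-j})$ has law
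\[
\frac{f(u|x)f(u|x')}{f(u)}\,\mu(dx)\,\mu(dx')\,du .
\]
The ball of radius $\tau^{-5}\sqrt n$ has volume at most $(C\tau^{-5})^n$, and $U_{-j}$ lies outside it with unconditional probability at most $C\tau^{10}$. Inside the ball, bound $f(u|x')$ by its supremum and integrate in $x'$, then $x$, then $u$. This gives
\[
\PP(\sep(x,x')<c_1d)\le e^{-c_2d}+C\tau^{10}+(C\tau^{-6})^{\tau d}e^{-c_2d}.
\]
For small $\tau$ the last term is at most $e^{-c_2d/2}\le Cd^{-10}\le C\tau^{10}$.
\end{proof}

\subsection{Proof of Proposition \ref{row}}

On $\A$ we apply Lemma \ref{follmer} conditionally on $A$. Until the last step, all quantities involving $v_t$, $\rho_t$ or $Y_t$ are restricted to $\A$. Fix a small constant $\varepsilon\in(0,1)$, chosen in Step 5. Let $\TT$ be the set of powers of $2$ in $[32\tau/\varepsilon,1]$. All sums over $t$ run over $\TT$. By Lemma \ref{fisher},
\begin{equation}\label{start}
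t_*^2\|v_0\|_2^2\le C\tau^2(n+1/\tau)\le C\delta^2 .
\end{equation}

\medskip\noindent{\bf Step 1: truncation.} Define
\[
z_k=\max(1,|x_k|),\qquad\tau_k=\max(2\tau,|a_k|^2),\qquad w_k=\max(\sqrt{\tau_k}\,z_k,\,|e|z_k^2).
\]
Then $|\xi_k|\le Cw_k$, $w_k\le\sqrt{\tau_k}\,z_k^2$ and $\E_Aw_k^3\le C\tau_k^{3/2}$. Let $R_k=\{|a_k|^2\le2\tau\}$. Since $\E|a_k|^2\le\tau$ and $\Var|a_k|^2\le Cn/d^2$,
\begin{equation}\label{irr}
\E[\tau_k^2\one_{R_k^c}]\le Cn/d^2,\qquad\E[\tau_k^{3/2}\one_{R_k^c}]\le C\sqrt n\,d^{-3/2}.
\end{equation}
In particular $\mu_k=\min(\tau_k^3,\tau_k^2)$ satisfies $\sum_k\E\mu_k\le C\delta^2$.

For $t\in\TT$ put
\[
s_k=\one\{16\tau_k\le\varepsilon t,\ w_k^2\le\varepsilon t\},\qquad\bar s_k=1-s_k,\qquad\pi_k=\E_As_k .
\]
If $16\tau_k\le\varepsilon t$, which holds on $R_k$, then $\pi_k\ge\PP(z_k\le2)\ge3/4$. Otherwise $\pi_k=0$. In both cases $s_k=0$ implies $w_k^2>\varepsilon t/16$. Set
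\[
\beta_k(t)=\E_A\big[t^{1/2}\bar s_kw_k^2+t^{-1/2}s_kw_k^4\big],\qquad\gamma_k(t)=t\tau_k^2(1-\pi_k).
\]
Summing geometric series, and using $t\le1$, we get
\begin{equation}\label{sums}
\sum_t\beta_k(t)\le C\sqrt{\mu_k},\qquad\sum_t\gamma_k(t)\le C\mu_k .
\end{equation}
On $R_k$, the variables $s_k$ and $w_k$ are functions of $x_k$ alone. When we work on $R_k$, expectations of scalar expressions in $s_k$ and $w_k$ refer to these functions.

\medskip\noindent{\bf Step 2: expansion of $v_t$.} We drop the index $k$ where possible. Given $A$, let $\xi_*$ be $\xi$ conditioned on $s=1$, and let $\kappa_1,\kappa_2,\kappa_3$ be its cumulant tensors. The entire function
\[
\psi(\theta)=\E_A\big[(\xi_*-\kappa_1-\kappa_2\theta-\tfrac12\kappa_3\cdot\theta^{\otimes2})\,e^{\langle\theta,\xi_*\rangle}\big]
\]
is $O(|\theta|^3)$ at the origin, by the definition of cumulants. If $\pi=0$, set $\kappa_i=0$ and $\psi=0$. Define tensors $h_{k,r}$, symmetric in their last $r$ indices, by
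\[
\sum_{r\ge0}h_{k,r}\cdot\theta^{\otimes r}=\bar s\xi-\Gamma_k\theta+s\big(\kappa_1+\kappa_2\theta+\tfrac12\kappa_3\cdot\theta^{\otimes2}\big)+s\,e^{-\langle\theta,\xi\rangle}\psi(\theta).
\]
Let $f$ and $g$ be as in \eqref{hermite}. Substitute $\nabla$ for $\theta$ and apply the resulting operator to $f$ at $U$. The last term gives $s\,\psi(\nabla)f(U-\xi)$. Since $U-\xi$ is independent of $x_k$ given $A$, its conditional mean is
\[
\E_A\big[s\,(\xi-\kappa_1-\kappa_2\nabla-\tfrac12\kappa_3\cdot\nabla^2)f(U)\big].
\]
Therefore
\begin{equation}\label{stein}
\sum_r\E_A[h_{k,r}\cdot\nabla^rf(U)]=\E_A[\xi_kf(U)-\Gamma_k\nabla f(U)].
\end{equation}

We single out three terms. We have $\pi\kappa_1=-\E_A[\bar s\xi]$ and
\begin{equation}\label{defect}
\Gamma_k-\pi\kappa_2=\E_A[\bar s\,\xi\xi^T]+\pi\kappa_1\kappa_1^T .
\end{equation}
On $R_k$ this matrix equals $c_ka_ka_k^T+c_k'(a_ke^T+ea_k^T)+c_k''ee^T$. The coefficients are deterministic, with $0\le c_k\le2\E[\bar sz^2]$ and $|c_k'|+|c_k''|\le C\E[\bar sz^4]$. Put
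\[
J_t=\sum_k\big(\bar s_k\xi_k-\E_A[\bar s_k\xi_k]\big),\qquad D_t=\sum_k\one_{R_k}c_ka_ka_k^T,\qquad K_t=\frac12\sum_k\pi_k\kappa_{3,k}.
\]
Once $J_t$, $-D_t$ and $K_t$ are removed from the orders $0$, $1$ and $2$, what remains is
\begin{gather*}
\tilde h_{k,0}=(s-\pi)\kappa_1,\qquad\tilde h_{k,1}=(s-\pi)\kappa_2-(\Gamma_k-\pi\kappa_2)+\one_{R_k}c_ka_ka_k^T,\\
\tilde h_{k,2}=\tfrac12(s-\pi)\kappa_3,\qquad\tilde h_{k,r}=h_{k,r}\quad(r\ge3).
\end{gather*}
Let $\mathcal R_t=\sum_{r,k}t^{-r/2}\,\tilde h_{k,r}\cdot\He_r(B_t/\sqrt t)$. We have $\E_A[v_tg(Y_t)]=\E_A[Uf(U)-\Gamma\nabla f(U)]$ for all bounded $g$. Summing \eqref{stein} over $k$ and using \eqref{hermite} therefore gives
\begin{equation}\label{expansion}
v_t=\E[\eta+J_t+\mathcal R_t\,|\,A,Y_t]-D_t\rho_t+t^{-1}\E[K_t\cdot\He_2(B_t/\sqrt t)\,|\,A,Y_t].
\end{equation}

\medskip\noindent{\bf Step 3: the remainder.} We claim that
\begin{equation}\label{rem}
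\sum_tt^2\|\mathcal R_t\|_2^2\le C\delta^2,\qquad\max_t\|K_t\|_2\le C\delta .
\end{equation}
For $r=0,1,2$ we have $t^{1-r/2}|\kappa_{r+1}|\le C\sqrt t\,\tau_k$. By \eqref{defect}, $\sqrt t\,|\E_A\tilde h_{k,1}|\le C\beta_k(t)$. By H\"older's inequality, the coefficient of degree $l\ge3$ of $\psi$ has norm at most
\[
\frac{C^l}{l!}\,\E_A[sw^{l+1}]\le\frac{C^l}{l!}\,t^{(l-3)/2}\,\E_A[sw^4].
\]
Since $s|\xi|\le C\sqrt t$, it follows that $t^{1-r/2}|h_{k,r}|\le C^r\beta_k(t)/r!$ for $r\ge3$. Thus, for all $r\geq0$,
\begin{equation}\label{var}
t^{2-r}\E_A|\tilde h_{k,r}|^2\le\frac{C^{r+1}}{r!^2}\big(\beta_k(t)^2+\gamma_k(t)\big),\qquad t^{1-r/2}|\E_A\tilde h_{k,r}|\le\frac{C^r}{r!}\beta_k(t).
\end{equation}

Averaging over $A$ makes the means much smaller:
\begin{equation}\label{mean}
\sum_tt^{1-r/2}|\E\tilde h_{k,r}|\le\frac{C^r}{r!}\sqrt n\,d^{-3/2}.
\end{equation}
For $r=0,2$ the means vanish. For the other $r$, the contribution of $R_k^c$ obeys \eqref{mean} by \eqref{var}, \eqref{sums} and \eqref{irr}. To treat $R_k$, we first show that
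\begin{equation}\label{gain}
|\E[\one_Ra]|\le d^{-1/2},\qquad|\E[\one_Ra^{\otimes i}]|\le C\sqrt n\,d^{-\min(i,3)/2}(2\tau)^{(i-3)_+/2}\quad(i\ge0).
\end{equation}
The first bound is Bessel's inequality. For $i=2$ use $0\preceq\E[\one_Raa^T]\preceq I/d$. For $i=3$ use \eqref{irr} and the fact that $\E a^{\otimes3}$ is a diagonal tensor. For $i\ge4$, with $a'$ an independent copy of $a$, the squared norm is at most $(2\tau)^{i-4}\E\langle a,a'\rangle^4\le C(2\tau)^{i-4}n^2/d^4$.

For $r=1$, the contribution of $R_k$ to \eqref{mean} is zero in the hollow case. In the full case it is at most
\[
\frac Cd\sum_t\sqrt t\,\E[\bar sz^4]\le\frac Cd\,\E[z^4w]\le\frac{C\sqrt\tau}d\,\E z^6,
\]
as required. Now let $r\ge3$. Up to permutations of indices, $\E_Ah_{k,r}$ is a linear combination of tensor products of moments of $\xi_*$, of total order $r+1$. The absolute values of the coefficients add up to at most $C^r/r!$. Expand $\xi=xa+ye$, and apply H\"older's inequality and \eqref{gain}:
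\[
|\E[\one_Rh_{k,r}]|\le\frac{C^r}{r!}\max_{i+j=r+1}\E[sz^{i+2j}]\,|\E[\one_Ra^{\otimes i}]|\,|e|^j\le\frac{C^r}{r!}\sqrt n\,d^{-3/2}\,\E[sz^\nu w^{r-2}].
\]
Here $\nu=6$ in the full case, and $\nu=3$ in the hollow case, where only $j=0$ occurs. Since $\sum_ts\,(w/\sqrt t)^{r-2}\le C$, this proves \eqref{mean}.

The tensors $\tilde h_{k,r}$, $1\le k\le d$, depend on different columns of $\X$, so they are independent. By \eqref{hermite}, \eqref{sums}, \eqref{var} and \eqref{mean},
\[
\sum_tt^2\|\mathcal R_t\|_2^2\le\sum_r\frac{C^{r+1}}{r!}\Big(\sum_k\E\mu_k+\frac nd\Big)\le C\delta^2 .
\]
Finally, $|\kappa_{3,k}|\le C\sqrt{\mu_k}$. The moment computation above with $r=2$, together with \eqref{irr}, gives $|\E[\pi_k\kappa_{3,k}]|\le C\sqrt n\,d^{-3/2}$. Independence again yields the second part of \eqref{rem}.

\medskip\noindent{\bf Step 4: the terms $J_t$ and $D_t$.} Split $\bar s_k\xi_k$ according to whether $w_k=\sqrt{\tau_k}\,z_k$ or not, and center both pieces given $A$. This gives $J_t=J_t'+J_t''$. By \eqref{irr},
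\begin{equation}\label{J1}
\sum_tt^2\|J_t'\|_2^2\le C\sum_k\E\min(\tau_k^3z_k^6,\tau_k^2z_k^4)\le C(d\tau^2\omega+\tau)\le C\delta^2 .
\end{equation}
In the hollow case $J_t''=0$. In the full case,
\[
\|J_t''\|_1\le\frac C{\sqrt d}\sum_k\E[z_k^2\one_{\{z_k^4>ctd\}}],\qquad\|J_t''\|_2^2\le\frac Cd\sum_k\E[z_k^4\one_{\{z_k^4>ctd\}}].
\]
The first bound gives $\sum_tt\|J_t''\|_1\le Cd^{-3/2}\sum_k\E z_k^6$. The second is at most $C$, and at most $C/(td)$ under $(H_8)$. Hence
\begin{equation}\label{J2}
\sum_tt\|J_t''\|_2\le C,\qquad\sum_tt\|J_t''\|_p\le Cd^{-1/2}.
\end{equation}
Next,
\[
c_k\le2\E[z^2\one_{\{2\tau z^2>\varepsilon t\}}]+2\E[z^2\one_{\{|e|^2z^4>\varepsilon t\}}]\le\frac{C\tau}t\min\Big(1,\frac\omega t\Big)+\frac C{td}.
\]
On $\A$ we have $\|D_t\|_\op\le\Lambda\max_kc_k$, and $D_t$ involves only the first $m$ coordinates. Lemma \ref{fisher} gives
\begin{equation}\label{D}
\sum_tt^2\|D_t\rho_t\|_2^2\le Cn\sum_t\Big(\frac{\tau^2\omega}t+\frac1{d^2}\Big)\le C\delta^2 .
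\end{equation}

\medskip\noindent{\bf Step 5: the third cumulant.} Bounding the last term of \eqref{expansion} directly would lose a logarithm, so we express it through $v_{t/2}$. Let $\chi_k=\xi_{*,k}-\kappa_{1,k}$. Then $|\chi_k|\le C\sqrt{\varepsilon t}$ and $\sum_k\pi_k\E_A[\chi_k\chi_k^T]\preceq\Gamma$. On $\A$, for a vector $u$ and a matrix $H$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_k\pi_k\E_A\big[\langle u,\chi_k\rangle\langle H\chi_k,\chi_k\rangle\big]\Big|\le C\Lambda\sqrt{\varepsilon t}\,|u|\,|H|.
\]
So the matrix obtained by contracting $K_t$ with $u$ has norm at most $C\sqrt{\varepsilon t}\,|u|$, with $C$ independent of $\varepsilon$. For a random vector $F$ that is a function of $(A,Y_{t/2})$, define
\[
\Theta_tF=\frac2t\,\E\Big[K_t\cdot\big((\tfrac t2I+\Gamma)^{-1}F\otimes(B_t-B_{t/2})\big)\,\Big|\,A,Y_t\Big].
\]
In both $L^1$ and $L^2$ the norm of $\Theta_t$ is at most $C\sqrt\varepsilon$. We fix $\varepsilon$ so that this is at most $1/4$. The covariance of $Y_{t/2}$ given $A$ is bounded by $CI$ on $\A$, so \eqref{rem} also gives
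\begin{equation}\label{K}
\|\Theta_tY_{t/2}\|_2^2\le Ct^{-1}\|K_t\|_2^2\le C\delta^2/t .
\end{equation}
Integrating by parts once in $Y_{t/2}$ and once in $B_t-B_{t/2}$, we find
\[
\E_A\nabla^2f(U)=\frac2t\,\E_A\big[\rho_{t/2}\otimes(B_t-B_{t/2})\,g(Y_t)\big].
\]
By \eqref{score}, the last term of \eqref{expansion} is therefore $\Theta_t(Y_{t/2}-v_{t/2})$.

\medskip\noindent{\bf Step 6: conclusion.} We have shown that $v_t=F_t'+F_t''-\Theta_tv_{t/2}$, where $F_t''=\E[J_t''|A,Y_t]$. By \eqref{rem}, \eqref{J1}, \eqref{D} and \eqref{K}, $\sum_tt^2\|F_t'\|_2^2\le C\delta^2$. Starting from $v'_{t_*/2}=v_{t_*/2}$ and $v''_{t_*/2}=0$, define
\[
v_t'=F_t'-\Theta_tv_{t/2}',\qquad v_t''=F_t''-\Theta_tv_{t/2}''.
\]
Then $v_t=v_t'+v_t''$ and $t\|v_t'\|_2\le t\|F_t'\|_2+\frac12\cdot\frac t2\|v'_{t/2}\|_2$. The same recursion holds for $v''$ in $L^1$ and $L^2$. With \eqref{start} we get $\sum_tt^2\|v_t'\|_2^2\le C\delta^2$, and $v_t''$ satisfies the bounds \eqref{J2}. By Lemma \ref{follmer}, $V''=\one_\A\sum_tL_tv_t''$ has the required norms. By orthogonality of the ranges of the $L_t$,
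\[
\|\one_\A(S-G-V'')\|_2\le C\delta .
\]

Put $N=\Gamma^{-1/2}G$ on $\A$. On $\A^c$ let $N$ be an independent standard Gaussian vector. Then $N$ is standard Gaussian given $A$. Since $|\sqrt{1+u}-1-u/2|\le u^2/2$ for $u\ge-1$, and $O,\Delta$ have bounded operator norms on $\A$,
\[
|\Gamma^{1/2}-I-\tfrac12O|\le C(|O^2|+|\Delta|)\quad\text{on }\A.
\]
On $\A^c$,
\[
\E_A|S-N-\tfrac12ON|^2\le C(\tr\Gamma+n+|O|^2)\le C(n+|\Delta|^2+|O^2|^2).
\]
By Lemma \ref{cov}, both of the resulting errors are at most $C\delta$ in $L^2$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Recall that we must show $d_p(\W,T(\Z))\le C\sqrt n\,\delta$. For a symmetric matrix $\B$ with zero diagonal, define matrices of the same kind by
\[
Q(\B)_{ij}=\frac12\sum_{l<\max(i,j)}\B_{il}\B_{lj},\qquad P(\B)_{ij}=\frac13\sum_l\B_{il}\B_{lj}\qquad(i\ne j).
\]

\medskip\noindent{\bf Step 1: a triangular coupling.} Apply Proposition \ref{row} to each row, with independent auxiliary variables. The vector $N^{(i)}$ obtained for row $i$ is independent of the earlier rows and of their auxiliary variables. Put $Z_{ij}=N^{(i)}_j$ for $j<i$ and, in the full case, $Z_{ii}=\sqrt{m_4-1}\,N_i^{(i)}$. This defines a copy of $\Z$. For $j<i$,
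\[
W_{ij}=Z_{ij}+\frac1{2\sqrt d}\sum_{l<i,\,l\ne j}W_{jl}Z_{il}+V_{ij}'+V_{ij}''.
\]
On the diagonal the sum is absent and the errors are multiplied by $\sqrt{m_4-1}$. In particular $\E|\W^\circ-\Z^\circ|^2\le Cn(n\tau+1)$. Now replace $W_{jl}$ by $Z_{jl}$ in the sum. By the independence of $N^{(i)}$ from the past, this changes row $i$ by a vector of mean square at most $Cn(n\tau+1)/d\le C\delta^2$. Add these errors and the $V'$ in squares, and add the $V''$ by the triangle inequality:
\begin{equation}\label{tri}
\|\W-\Z-d^{-1/2}Q(\Z^\circ)\|_p\le C(\sqrt n\,\delta+n/\sqrt d)\le C\sqrt n\,\delta .
\end{equation}

\medskip\noindent{\bf Step 2: a measure-preserving flow.} Let $\Psi=Q-P$. The coefficient of $\B_{il}\B_{lj}$ in $\Psi(\B)_{ij}$ is $-1/3$ if $l$ is the largest of the three indices, and $1/6$ otherwise. These coefficients sum to zero around each triangle, so $\langle\Psi(\B),\B\rangle=0$. Also $\Psi(\B)_{ij}$ does not depend on $\B_{ij}$, so $\Psi$ has zero divergence. The flow of $\Psi$ thus exists for all times and preserves both the norm and Lebesgue measure. Hence the solution of $\dot\B_u=\Psi(\B_u)$ with $\B_0=\Z^\circ$ has the law of $\Z^\circ$ for every $u$.

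Let $\B^-$ be the strictly lower triangular part of $\B$. Below the diagonal, $Q(\B)$ agrees with $\frac12\B^-\B$. So the differentials of $P$ and $Q$ at $\B$ have norm at most $C\|\B^-\|_\op$, and $|\Psi(\B)|\le C\sqrt n\,\|\B^-\|_\op^2$. The time derivatives of $\Psi(\B_u)$ and $P(\B_u)$ are therefore at most $C\sqrt n\,\|\B_u^-\|_\op^3$, which is $O(n^2)$ in $L^2$. With $h=d^{-1/2}$,
\[
\B_h+hP(\B_h)-\B_0-hQ(\B_0)=\int_0^h\big(\Psi(\B_u)-\Psi(\B_0)\big)\,du+h\big(P(\B_h)-P(\B_0)\big).
\]
The right side has $L^2$ norm at most $Cn^2/d\le C\sqrt n\,\delta$.

Let $\Z'$ be $\B_h$ plus the diagonal of $\Z$. It has the law of $\Z$. The matrix $(\Z')^2-nI-3P(\B_h)$ has off-diagonal entries $(Z'_{ii}+Z'_{jj})Z'_{ij}$ and diagonal entries $\sum_l(Z_{il}')^2-n$, so its $L^2$ norm is at most $Cn$. Together with \eqref{tri}, this gives $\|\W-T(\Z')\|_p\le C\sqrt n\,\delta$. \qed

\subsection{Proof of Theorem \ref{thm1}}

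By Theorem \ref{thm2}, it is enough to show that $d_1(\Z,T(\Z))$ and $d_2(\Z,T(\Z))$ both equal $\frac13\sqrt{n^3/d}+O(n/\sqrt d+n^2/d)$. A direct computation gives
\begin{equation}\label{norm}
\E|\Z^2-nI|^2=n^3+O(n^2),
\end{equation}
and the upper bound follows.

For the lower bound, let $\lambda_i=\lambda_i(\Z)$ and $u_i=\E\lambda_i^2-n$. The Gaussian Poincar\'e inequality gives $\sum_i\Var(\lambda_i^2)\le C\sum_i\E\lambda_i^2\le Cn^2$. Hence $|u|\ge n^{3/2}-C\sqrt n$ by \eqref{norm}, and we may assume $u\ne0$. The function $g(\B)=\langle u,\lambda(\B)\rangle/|u|$ is $1$-Lipschitz. On the event $\|\Z\|_\op\le\frac32\sqrt d$, the map $T$ preserves the order of the eigenvalues, so
\[
g(T(\Z))-g(\Z)=\frac1{3\sqrt d\,|u|}\sum_iu_i(\lambda_i^2-n).
\]
The complementary event has probability at most $C\tau$, and both sides are always bounded in absolute value by $|\Z^2-nI|/(3\sqrt d)$. By the Cauchy--Schwarz inequality,
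\[
d_1(\Z,T(\Z))\ge\frac{|u|}{3\sqrt d}-C\sqrt\tau\sqrt{\frac{n^3}d}\ge\frac13\sqrt{\frac{n^3}d}-C\sqrt{\frac nd}-C\frac{n^2}d .
\]
This completes the proof. \qed

\section{Other regimes and optimality}

This section proves the four parts of Theorem \ref{thm3}. From now on $\W$ and $\Z$ include their diagonals. Note that $\E|\W|^2=\E|\Z|^2=n^2+O(n)$.

\subsection{Proof of Theorem \ref{thm3}(i) and (ii)}

Suppose that $n/d\to\infty$. The independent coupling gives $d_W\le(\sqrt2+o(1))n$. The matrix $\B=\X\X^T/\sqrt d$ satisfies $|\W-\B|=\sqrt{nd}=o(n)$ and $|\B|^2\ge|\X|^4/d^2=(1+o_\PP(1))n^2$. In every coupling,
\[
\langle\Z,\B\rangle\le\|\Z\|_\op\tr\B=O_\PP(n^{3/2}d^{1/2})=o_\PP(n^2).
\]
Hence $|\W-\Z|\ge(\sqrt2-o_\PP(1))n$, which proves the first claim.

The upper bound in (i) follows from Theorem \ref{thm1} for $n\le d$, and from the independent coupling otherwise. If the lower bound failed, the ratio of $d_W$ to $n\min(1,\sqrt{n/d})$ would tend to zero along a sequence of arrays with the same $M$ and $m_4$. After passing to a subsequence, one of the following cases occurs, and each gives a contradiction.
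\begin{itemize}
\item $n\to\infty$ and $n/d$ tends to $0$ or $\infty$. These cases have been treated.
\item $n\to\infty$ and $n/d\to y\in(0,\infty)$. Theorem \ref{thm1}, applied to a principal submatrix of size $\lfloor\epsilon\min(n,d)\rfloor$ with $\epsilon$ small, gives $\liminf d_W/n>0$.
\item $n$ is fixed and $d\to\infty$. Let $V=(W_{12},W_{13},W_{23})$. For $\sigma\in\{\pm1\}^3$, Taylor's formula gives $\E e^{i\langle\sigma,V\rangle}=e^{-3/2}(1+\frac{i^3}6\E\langle\sigma,V\rangle^3)+O(1/d)$. Since $\E[V_1V_2V_3]=d^{-1/2}$,
\[
\E[\sin V_1\sin V_2\sin V_3]=e^{-3/2}d^{-1/2}+O(1/d).
\]
The corresponding expectation for $\Z$ is zero.
\item $n$ and $d$ are fixed. Then $\W\succeq-\sqrt d\,I$ for every entry law, while the least eigenvalue of $\Z$ is unbounded below.
\end{itemize}

For (ii), first take Gaussian entries. Both matrices are orthogonally invariant, so we can couple them with the same eigenvectors and ordered eigenvalues. The spectral measures of $\W/\sqrt n$ and $\Z/\sqrt n$ converge, together with their second moments, to the standardized Marchenko--Pastur law and the semicircle law. Thus $\E|\W-\Z|/n\to\sqrt{2-2\varrho}$, where $\varrho>0$ is the correlation of the monotone coupling of these two laws.

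Now let each entry take the values $\pm\theta^{-1/2}$ with probability $\theta/2$ each, and the value $0$ otherwise. With probability tending to one, $\X$ has at most $2\theta nd$ nonzero entries and $|\W|=(1+o(1))n$. On this event $\W$ belongs to a deterministic set of at most $e^{h(\theta)nd}$ matrices of that norm, where $h(\theta)\to0$ as $\theta\to0$. By a Gaussian union bound, with probability tending to one $\langle\Z^\circ,\B\rangle\le3n\sqrt{h(\theta)nd}$ for all $\B$ in this set. Since $|\Z-\Z^\circ|=o_\PP(n)$, every coupling satisfies
\[
|\W-\Z|^2\ge\big(2-6\sqrt{h(\theta)/y}-o_\PP(1)\big)n^2 .
\]
It remains to take $\theta$ small. \qed

\subsection{Proof of Theorem \ref{thm3}(iii) and (iv)}

Let $n\le d$. Since $\Z$ and $-\Z$ have the same law,
\[
\E|T(\Z)|^2=\E|\W|^2+\frac1{9d}\,\E|\Z^2-nI|^2 .
\]
The Gaussian Poincar\'e inequality gives $\Var|T(\Z)|\le C\,\E(1+\|\Z\|_\op/\sqrt d)^2\le C$. If $n^3/d$ is large enough, \eqref{norm} then yields $(\E|T(\Z)|)^2-(\E|\W|)^2\ge cn^3/d$. Both means are $O(n)$ and the norm is $1$-Lipschitz, so $d_W(\W,T(\Z))\ge cn^2/d$.

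For Rademacher entries, $\sqrt d\,W_{ij}$ is an integer and $\Z$ has zero diagonal. For $i\ne j$, the entry $T(\Z)_{ij}$ is thus $Z_{ij}$ plus an independent variable, and $|\E\cos(2\pi\sqrt d\,T(\Z)_{ij})|\le e^{-2\pi^2d}$. The $1$-Lipschitz function
\[
\B\mapsto\frac1{2\pi n\sqrt d}\sum_{i<j}\cos(2\pi\sqrt d\,\B_{ij})
\]
gives $d_W(\W,T(\Z))\ge cn/\sqrt d$ for $n\ge2$. When $n^3\le Cd$ we have $n^2/d\le Cn/\sqrt d$, so the two lower bounds prove (iii).

For (iv), choose $\alpha\in(q,6)$ and a symmetric law of variance one with $\PP(|X|>u)\asymp u^{-\alpha}$ for large $u$. For each $k$, consider the event that $X_{1k}^2$ is the only square in the first row exceeding $2\sqrt d\log d$, and that $\sum_{l\ne k}(X_{1l}^2-1)\ge-C\sqrt d$. These events are disjoint. For large $d$, each has probability at least $c(\sqrt d\log d)^{-\alpha/2}$, by independence and Chebyshev's inequality. Therefore
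\[
\E(W_{11}-\log d)_+\ge c\,d^{1-\alpha/4}(\log d)^{-\alpha/2}.
\]
The same expectation for $Z_{11}$ decays faster than any power of $d$. Since $1-\alpha/4>-1/2$, the claim follows for small $\epsilon$. \qed

\begin{thebibliography}{99}

\bibitem{Bon} T. Bonis, \emph{Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem}, Probab. Theory Related Fields 178 (2020).

\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. 33 (2005).

\bibitem{BDT} S. Bourguin, C.-P. Diez and C. A. Tudor, \emph{Limiting behavior of large correlated Wishart matrices with chaotic entries}, Bernoulli 27 (2021); arXiv:2008.02120.

\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. Z. R\'acz, \emph{Testing for high-dimensional geometry in random graphs}, Random Structures Algorithms 49 (2016).

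\bibitem{BG} S. Bubeck and S. Ganguly, \emph{Entropic CLT and phase transition in high-dimensional Wishart matrices}, Int. Math. Res. Not. (2018).

\bibitem{CW} D. Ch\'etelat and M. T. Wells, \emph{The middle-scale asymptotics of Wishart matrices}, Ann. Statist. 47 (2019).

\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. 48 (2020).

\bibitem{FK} X. Fang and Y. Koike, \emph{New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems}, Ann. Appl. Probab. 32 (2022).

\bibitem{FSWW} X. Fang, Z.-Y. Su, J. Wang and X. Wang, \emph{Sharp fourth-moment Wasserstein CLT bounds}, arXiv:2610.35354 (2026).

\bibitem{JL} T. Jiang and D. Li, \emph{Approximation of rectangular beta-Laguerre ensembles and large deviations}, J. Theoret. Probab. 28 (2015).

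\bibitem{Lat} R. Lata{\l}a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{Leh} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).

\bibitem{Mik} D. Mikulincer, \emph{A CLT in Stein's distance for generalized Wishart matrices and higher order tensors}, arXiv:2002.10846.

\bibitem{NZ} I. Nourdin and G. Zheng, \emph{Asymptotic behavior of large Gaussian correlated Wishart matrices}, arXiv:1804.06220.

\bibitem{RR} M. Z. R\'acz and J. Richey, \emph{A smooth transition from Wishart to GOE}, J. Theoret. Probab. 32 (2019).

\bibitem{Ree} G. Reeves, \emph{Conditional central limit theorems for Gaussian projections}, arXiv:1612.09252.

\end{thebibliography}

\end{document}
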